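\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Dr}{\Delta_{\mathrm r}}
\newcommand{\Db}{\Delta_{\mathrm b}}

\title{Density of monochromatic infinite tight paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corsten, DeBiasio, Lamaison, and Lang solved a problem of Erd\H{o}s and Galvin by showing that every $2$-coloring of the complete graph on $\NN$ has a monochromatic path of upper density at least $(12+\sqrt8)/17$, and that this constant is sharp. For tight paths in $k$-uniform hypergraphs, a partition theorem gives the lower bound $1/2$, and DeBiasio and McKenney asked for an improvement.

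We determine the answer exactly for every sufficiently large $k$. It is
\[
1-\frac{1}{2+(k-1)\bigl(\sqrt{k-1}+\sqrt{k}\bigr)^2}.
\]
We also prove the conjecture of DeBiasio and McKenney that every $r$-coloring of the complete graph on $\NN$ has a monochromatic connected subgraph of strong upper density at least $1/(r-1)$.
\end{abstract}

\section{Introduction}

Let $K_\NN^{(k)}$ denote the hypergraph whose edges are all $k$-element sets of positive integers, and write $K_\NN$ when $k=2$. An \emph{$r$-coloring} assigns one of $r$ colors to each edge.

Ramsey's theorem provides an infinite monochromatic clique in any such coloring, but its vertices may be forced to be extremely sparse. For thinner structures one can hope to occupy a positive proportion of the integers, as measured by the \emph{upper density}
\[
\bar d(A)=\limsup_{n\to\infty}\frac{|A\cap\{1,\dots,n\}|}{n}.
\]
The upper density of a graph or hypergraph on a subset of $\NN$ is that of its vertex set. After the work of Erd\H{o}s and Galvin \cite{EG} on paths, DeBiasio and McKenney \cite{DM} raised this question for general graphs, and a substantial theory has followed \cite{CDLL,CDM,DL,Lam}. The main purpose of this paper is to prove a sharp result for hypergraphs.

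\subsection{Tight paths}

An infinite $k$-uniform \emph{tight path} is a sequence $v_1v_2v_3\dots$ of distinct vertices, whose edges are the sets of $k$ consecutive terms. Let $\rho_k$ be the supremum of all $\rho$ such that every $2$-coloring of $K_\NN^{(k)}$ contains a monochromatic tight path of upper density at least $\rho$.

For graphs, a theorem of Rado \cite{R} gives $\rho_2\ge1/2$, and Erd\H{o}s and Galvin \cite{EG} proved that $2/3\le\rho_2\le8/9$. The lower bound was raised to $3/4$ in \cite{DM} and to $(9+\sqrt{17})/16$ in \cite{LSW} before the problem was settled.

\begin{theorem}[Corsten, DeBiasio, Lamaison, Lang \cite{CDLL}]\label{thm:CDLL}
$\rho_2=(12+\sqrt8)/17$.
\end{theorem}

Rado's theorem has the following extension to hypergraphs.

\begin{theorem}[Elekes, D.~Soukup, L.~Soukup, Szentmikl\'ossy \cite{ESSS}]\label{thm:ESSS}
The vertex set of any $r$-colored $K_\NN^{(k)}$ can be partitioned into at most $r$ monochromatic tight paths, each finite or infinite.
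\end{theorem}

Thus $\rho_k\ge1/2$. DeBiasio and McKenney \cite{DM} asked for a better bound, and we know of no improvement for any $k\ge3$. Our main result determines $\rho_k$ for all but finitely many $k$. Put
\[
L_k=2+(k-1)\bigl(\sqrt{k-1}+\sqrt k\bigr)^2 .
\]

\begin{theorem}\label{thm:main}
There is a $k_0$ such that for all $k\ge k_0$, every $2$-coloring of $K_\NN^{(k)}$ contains a monochromatic tight path $P$ with $\bar d(P)\ge1-1/L_k$. This is best possible, so $\rho_k=1-1/L_k$.
\end{theorem}

In particular, $1-\rho_k$ is asymptotic to $1/(4k^2)$. At $k=2$ the formula returns the constant of Theorem~\ref{thm:CDLL}. It also equals the value found by Lamaison \cite{Lam} for the graph consisting of infinitely many disjoint stars $K_{1,k-1}$.

We have not computed $k_0$, and our proof does not determine $\rho_k$ for $3\le k<k_0$. In that range we have the upper bound $1-1/L_k$ (Example~\ref{ex:upper}) and the lower bound $(12+\sqrt8)/17$ (Proposition~\ref{prop:lift}).

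\subsection{Connected subgraphs}

Let $T$ be an infinite connected subgraph of $K_\NN$. Consider an enumeration $v_1,v_2,\dots$ of $V(T)$ in which every initial segment induces a connected subgraph of $T$, and let $f(n)$ be the length of the longest initial segment contained in $\{1,\dots,n\}$. The \emph{strong upper density} $\bar d_s(T)$ is the supremum of $\limsup f(n)/n$ over all such enumerations. It was introduced in \cite{DM} in search of an infinite version of the following theorem.

\begin{theorem}[Gy\'arf\'as \cite{Gy}]\label{thm:Gy}
For $r\ge2$, every $r$-colored $K_n$ has a monochromatic component with at least $n/(r-1)$ vertices.
\end{theorem}

DeBiasio and McKenney proved the infinite version for $r\in\{2,3\}$ and conjectured it for all $r$. We give a short proof of their conjecture.

\begin{theorem}\label{thm:connected}
For $r\ge2$, every $r$-coloring of $K_\NN$ contains a monochromatic connected subgraph $T$ with $\bar d_s(T)\ge1/(r-1)$.
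\end{theorem}

The bound is sharp whenever $r-1$ is a prime power \cite{DM}.

\section{Notation and outline}

We write $[n]=\{1,\dots,n\}$. The two colors are red and blue. Given $k$, we put
\[
K=k-1\qquad\text{and}\qquad F=\{b/a:\ a,b\in\NN,\ a+b\le k\},
\]
so that $F\subseteq[1/K,K]$ and $F$ is closed under taking reciprocals.

Section~\ref{sec:example} contains the extremal coloring. In Section~\ref{sec:reduction} we color the vertices, so that a red path can pick up red vertices freely but must spend red vertices to pick up blue ones. The key observation is that for any large sets of red and of blue vertices, and any $\theta\in F$, either red can make this exchange at rate $\theta$ or blue can make the opposite exchange at rate $1/\theta$. Linear programming duality then turns a counterexample into a family of monotone sequences. Duality and sorting play a similar role for graphs in \cite{CDLL,Lam}.

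For graphs the only rate is $1$. For hypergraphs both colors may have intermediate rates, and this is the main new difficulty. In Section~\ref{sec:main} we show that intermediate rates do not help the colorer when $k$ is large, which proves Theorem~\ref{thm:main}. Theorem~\ref{thm:connected} is proved in Section~\ref{sec:connected}, and Section~\ref{sec:open} lists some open problems.

\section{Example}\label{sec:example}

The following is the construction of \cite{CDLL}, with the growth rate adjusted as in \cite{Lam}.

\begin{example}\label{ex:upper}
For every $k\ge2$ there is a $2$-coloring of $K_\NN^{(k)}$ in which every monochromatic tight path has upper density at most $1-1/L_k$.
\end{example}

\begin{proof}
Let $q=K+\sqrt{K^2+K}$. Then $L_k=2+q^2$ and $K(q+1)=q(q-K)$. Take disjoint sets $A_0,A_1,\dots$, colored alternately red and blue, such that $A_j\cup A_{j-2}\cup\cdots$ has $a_j=\lfloor q^j\rfloor$ elements. Give each $k$-set the color of the first $A_j$ that it meets. We identify the vertices with $\NN$ below.

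Let $P$ be a monochromatic tight path whose color is not that of $A_j$. Deleting $A_{j-1}\cup A_{j-3}\cup\cdots$ cuts $P$ into one infinite segment and at most $a_{j-1}$ finite ones. A segment with at least $k$ vertices is a union of edges of $P$, so it avoids $A_j\cup A_{j-2}\cup\cdots$. Hence $P$ contains at most $Ka_{j-1}$ vertices of $A_j\cup A_{j-2}\cup\cdots$.

List the vertices of each color block by block. The numbers $D_j=a_j-Ka_{j-1}$ are eventually increasing and tend to infinity. For a large integer $D$ with $D_{j-1}<D\le D_j$, let $S_D$ consist of the first $D+Ka_{j-1}$ vertices of the color of $A_j$ and the first $D+Ka_j$ vertices of the other color. These two numbers are at most $a_j$ and $a_{j+1}$ respectively, so every monochromatic tight path misses at least $D$ vertices of $S_D$.

The sets $S_D$ are nested and exhaust the vertices. Number the vertices so that each $S_D$ is an initial segment of $\NN$. The result follows, since
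\[
\limsup_{D\to\infty}\frac{|S_{D+1}|}{D}\le2+\lim_{j\to\infty}\frac{K(a_{j-1}+a_j)}{D_{j-1}}=2+\frac{Kq(q+1)}{q-K}=L_k.\qedhere
\]
\end{proof}

\section{From tight paths to weights}\label{sec:reduction}

Fix a $2$-coloring $\varphi$ of $K_\NN^{(k)}$ and a nonprincipal ultrafilter $\mathcal U$ on $\NN$. As in \cite{ESSS}, we use $\mathcal U$ to color smaller sets. For $|S|=k-1,k-2,\dots,1$ in turn, let $\varphi(S)$ be the color for which
\[
\{z\notin S:\varphi(S\cup\{z\})=\varphi(S)\}\in\mathcal U .
\]
Let $R$ and $B$ be the sets of $v$ for which $\{v\}$ is red and blue respectively. This extension already gives the lower bound promised for small $k$.

\begin{proposition}\label{prop:lift}
For all $k\ge3$ we have $\rho_k\ge\rho_{k-1}$.
\end{proposition}

\begin{proof}
Choose $\mathcal U$ to contain a set $W$ of density $0$. Given $\rho<\rho_{k-1}$, there is a monochromatic $(k-1)$-uniform tight path in $\NN\setminus W$ of upper density at least $\rho$. Insert a new vertex of $W$ after every $k-1$ vertices of this path. Any $k$ consecutive terms now consist of an old edge and one new vertex. Each new vertex lies in at most $k$ such sets, so it can be chosen to preserve their colors.
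\end{proof}

\subsection{Pieces}

\begin{definition}
A \emph{red pattern} is a finite sequence of distinct vertices and blanks with the following property: after $k-1$ blanks are added at each end, the vertices among any $k$ consecutive entries form a nonempty red set. A \emph{red piece} is the vertex set of a red pattern, or the empty set. Blue patterns and pieces are defined in the same way.
\end{definition}

Every red pattern begins with a vertex of $R$, and each single vertex of $R$ is a red pattern. A finite disjoint union of red pieces is a red piece, since patterns can be concatenated with $k-1$ blanks between them.

\begin{lemma}\label{lem:path}
Suppose that for every $\delta>\delta_0$ and every $n$ there are $t\ge n$ and a red or blue piece, disjoint from $[n]$, which misses at most $\delta t$ elements of $[t]$. Then there is a monochromatic tight path of upper density at least $1-\delta_0$.
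\end{lemma}

\begin{proof}
One color, say red, works for all $\delta$ and $n$. We build the path in stages, letting $\delta$ decrease to $\delta_0$. At each stage take $n$ larger than all vertices used so far, and append $k-1$ blanks followed by a pattern for the corresponding red piece. Fill the blanks one at a time. For each, use a new vertex $z$ such that $\varphi(S\cup\{z\})=\varphi(S)$ for every nonempty set $S$ of fewer than $k$ vertices already in the sequence. The admissible $z$ form a member of $\mathcal U$.

Any $k$ consecutive terms consist of a nonempty red subset $S$ of one pattern, together with vertices chosen after all of $S$. Removing the latter in reverse order of choice shows that the edge is red.
\end{proof}

The next lemma is the exchange principle. Its proof uses the boundary walk from the game of Hex \cite{Gale}.

\begin{lemma}\label{lem:hex}
For every $\gamma\in(0,1)$ there is an $s$ with the following property. If $X\subseteq R$ and $Y\subseteq B$ have size $s$ and $\theta\in F$, then $X\cup Y$ contains either
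\begin{enumerate}[(i)]
\item a nonempty red piece $G$ with $|G\cap Y|\ge(1-\gamma)\theta|G\cap X|$, or
\item a nonempty blue piece $G$ with $|G\cap X|\ge(1-\gamma)\theta^{-1}|G\cap Y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the product Ramsey theorem, after shrinking $X$ and $Y$ to sets that are still large, we may assume that the color of $S\subseteq X\cup Y$ depends only on its \emph{type} $(|S\cap X|,|S\cap Y|)$. Write $\theta=b/a$ with $a+b\le k$, and consider the types $(i,j)$ with $1\le i+j\le a+b$. Join two of them if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. This gives a triangulated trapezoid, whose short side is the edge from the red type $(1,0)$ to the blue type $(0,1)$.

Enter the trapezoid through this edge. A triangle with a two-colored edge has exactly two of them, so we can keep crossing two-colored edges until we leave through another boundary edge $e$. Along the way, successive red endpoints are equal or adjacent. Thus the red end of $e$ is joined to $(1,0)$ by a path of red types. Likewise its blue end is joined to $(0,1)$ by a path of blue types.

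The edge $e$ lies on one of the lines $i=0$, $j=0$ and $i+j=a+b$, and the last line contains the lattice point $(a,b)$. So either both ends of $e$ satisfy $j\ge\theta i$, or both satisfy $j\le\theta i$. By symmetry assume the former, and let $(i,j)$ be the red end. Note that $j\ge1$.

We now write a word in the letters $X$, $Y$ and blank, calling its last $k$ letters the window. Appending the first letter of the window rotates the window and preserves its type. By rotating and then appending a different letter, we can pass to any adjacent type. Start with $k-1$ blanks followed by $X$. Move through red types to $(i,j)$, perform $\ell k$ rotations, return through red types to $(1,0)$, and rotate until the window is $X$ followed by $k-1$ blanks. Substituting distinct vertices for the letters gives a red pattern with $\ell i+O_k(1)$ vertices of $X$ and at least $\ell j$ vertices of $Y$. For large $\ell$ this gives (i).
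\end{proof}

\subsection{Weights}

We need the following special case of Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Kahn \cite{Kahn}]\label{thm:kahn}
For all $h\in\NN$ and $\gamma>0$ there is an $\eta>0$ such that the following holds for large $n$. Let $\mathcal H$ be a family of nonempty subsets of $[n]$ of size at most $h$. Let $f:\mathcal H\to[0,1]$ satisfy $\sum_{G\ni v}f(G)\le1$ for all $v$, and $\sum_{G\ni v,v'}f(G)\le\eta$ for all $v\ne v'$. Then for every $g:\mathcal H\to[0,h]$ there is a family $\mathcal M\subseteq\mathcal H$ of disjoint sets with
\[
\sum_{G\in\mathcal M}g(G)\ge\sum_{G\in\mathcal H}f(G)g(G)-\gamma n .
\]
\end{theorem}

In the next lemma, $(u_\tau,w_\tau)$ certifies that red pieces miss many vertices at scale $\tau$. The sequence $u_\tau$ lists the values of blue vertices and $w_\tau$ lists the prices of red vertices. The pair $(u'_\tau,w'_\tau)$ does the same for blue pieces.

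\begin{lemma}\label{lem:weights}
Suppose that $\delta>0$ and $n_0$ are such that, for all $t\ge n_0$, every red or blue piece disjoint from $[n_0]$ misses more than $\delta t$ elements of $[t]$. Then there are non-increasing sequences $u_\tau,u'_\tau:\NN\to[0,1]$ and $w_\tau,w'_\tau:\NN\to[0,K]$, for $\tau\in\NN$, such that
\begin{enumerate}[(i)]
\item $u_\tau$ and $u'_\tau$ together have at most $\tau$ nonzero terms;
\item $\sum u_\tau-\sum w_\tau$ and $\sum u'_\tau-\sum w'_\tau$ are both at least $\delta\tau-k-1$;
\item for all $\tau,\sigma,i,j\in\NN$ and $\theta\in F$, either $w_\tau(i)\ge\theta u_\tau(j)$ or $w'_\sigma(j)\ge\theta^{-1}u'_\sigma(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $T\ge2$, put $\gamma=T^{-2}$, and take $s$ from Lemma~\ref{lem:hex}. Let $C>2(sT)^{2s}/\gamma$, let $m$ be large, and put $n=Tm$. For this proof we replace $R$ and $B$ by their intersections with $[n]\setminus[n_0]$.

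Let $\tau\le T$ and $t=\tau m$, and let $\mathcal H$ be the family of red pieces $G\subseteq R\cup B$ with $2\le|G|\le2s$. Let $\nu$ be the maximum of $\sum_G f(G)|G\cap B\cap[t]|$ subject to
\[
\sum_{G\ni v}f(G)\le1\ \text{ for all }v,\qquad 0\le f(G)\le Cn^{1-|G|}\ \text{ for all }G\in\mathcal H .
\]
Any two vertices lie together in sets of total weight at most $2sC/n$. By Theorem~\ref{thm:kahn}, there are disjoint red pieces covering at least $\nu-\gamma n$ vertices of $B\cap[t]$. Together with the unused vertices of $R$ they form one red piece. Therefore
\[
|B\cap[t]|-\nu\ge\delta t-n_0-\gamma n\ge\delta t-m .
\]

By duality there are $y_v,z_G\ge0$ with
\[
\sum_{v\in G}y_v+z_G\ge|G\cap B\cap[t]|\ \text{ for all }G\in\mathcal H,\qquad
\sum_vy_v+C\sum_Gn^{1-|G|}z_G=\nu\le n .
\]
Put $w(v)=y_v$ on $R$. Put $u(v)=\max\{0,1-y_v\}$ on $B\cap[t]$, and $u(v)=0$ on the rest of $B$. Then $\sum u-\sum w\ge\delta t-m$. Call $G$ \emph{bad} if $z_G>\gamma$, so that
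\begin{equation}\label{eq:bad}
\sum_{G\text{ bad}}n^{-|G|}\le\frac1{C\gamma}.
\end{equation}
If $G$ is not bad and $u$ is positive on $G\cap B$, then
\begin{equation}\label{eq:good}
\sum_{v\in G\cap R}w(v)+\gamma\ge\sum_{v\in G\cap B}u(v).
\end{equation}

Let $u_\tau(j)$ be the $(jm)$th largest value of $u$, and let $\hat w_\tau(i)$ be the $((i-1)m+1)$th largest value of $w$, taking these to be $0$ when they do not exist. Put $w_\tau=\min\{K,\hat w_\tau\}$. Define $u'_\tau,\hat w'_\tau,w'_\tau$ in the same way from blue pieces. Then (i) is clear. So is (ii), because $\sum u_\tau\ge\frac1m\sum u-1$ and $\sum w_\tau\le\frac1m\sum w+K$.

We next prove (iii), for $\tau,\sigma\le T$, up to an additive error $k\gamma$. We may assume that $u_\tau(j)$ and $u'_\sigma(i)$ are positive. Let $u,w$ be the functions used for red at scale $\tau$, and $u',w'$ those used for blue at scale $\sigma$. The sets
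\begin{align*}
X&=\{v\in R: u'(v)\ge u'_\sigma(i),\ w(v)\le\hat w_\tau(i)\},\\
Y&=\{v\in B: u(v)\ge u_\tau(j),\ w'(v)\le\hat w'_\sigma(j)\}
\end{align*}
each have at least $m$ elements. Choose random $s$-subsets of $X$ and of $Y$. Their union contains a given set $G$ with probability at most $(s/m)^{|G|}=(sT/n)^{|G|}$. By \eqref{eq:bad} and the choice of $C$, some outcome contains no bad piece of either color.

Apply Lemma~\ref{lem:hex} to this outcome. If it returns a red piece, then that piece meets both $X$ and $Y$, and \eqref{eq:good} gives $\hat w_\tau(i)+\gamma\ge(1-\gamma)\theta u_\tau(j)$. As $\theta u_\tau(j)\le K$, we get $w_\tau(i)\ge\theta u_\tau(j)-k\gamma$. A blue piece gives $w'_\sigma(j)\ge\theta^{-1}u'_\sigma(i)-k\gamma$ in the same way.

Finally, let $T\to\infty$ along a subsequence on which every term of every sequence converges. Properties (i) and (iii) hold in the limit. So does (ii), by (i) and Fatou's lemma.
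\end{proof}

\section{Upper density of tight paths}\label{sec:main}

Let $k$ be large, and suppose that some coloring has no monochromatic tight path of upper density at least $1-1/L_k$. By Lemma~\ref{lem:path}, the hypothesis of Lemma~\ref{lem:weights} holds for some $\delta>1/L_k$. Fix the resulting sequences and a number $L$ with $1/\delta<L<L_k$. Put $\ep=4/K$, and note that
\[
L\le5K^2,\qquad \ep L\le20K .
\]
We will derive a contradiction. From now on the coloring itself plays no role.

\subsection{General lemmas}

Regard each sequence as a step function on $[0,\infty)$ which takes its $i$th value on $[i-1,i)$. For $x,y\ge0$ define the \emph{rates}
\[
\alpha(x,y)=\min\Bigl\{K,\ \inf_\tau\frac{w_\tau(x)}{u_\tau(y)}\Bigr\},\qquad
\beta(x,y)=\min\Bigl\{K,\ \inf_\tau\frac{w'_\tau(y)}{u'_\tau(x)}\Bigr\},
\]
where a fraction with denominator $0$ is $+\infty$. Both are constant on the cells $[i-1,i)\times[j-1,j)$. Call a point \emph{red} if $\alpha=K$, \emph{blue} if $\alpha<K$ and $\beta=K$, and \emph{mixed} otherwise. Define the \emph{deficits}
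\[
\Dr(x,y)=\sup_\tau\Bigl(\int_0^yu_\tau-\int_0^xw_\tau\Bigr)_+,\qquad
\Db(x,y)=\sup_\tau\Bigl(\int_0^xu'_\tau-\int_0^yw'_\tau\Bigr)_+ .
\]
Informally, $\Dr(x,y)$ is how much of the first $y$ units of blue vertices is left uncovered when red spends its first $x$ units of red vertices.

Each statement below has a \emph{mirror image}, obtained by exchanging the colors, the coordinates, and $\alpha$ with $\beta$. The next lemma and its mirror image are all that we use afterwards, so the mirror images of the later lemmas hold too.

\begin{lemma}\label{lem:basic}
The following statements and their mirror images hold.
\begin{enumerate}[(a)]
\item Moving up or left does not decrease $\alpha$, and takes red points to red points.
\item We have $\alpha=K$ at red points and $\alpha\beta\ge1/(1+\ep)$ at mixed points.
\item $\Dr$ is non-increasing in $x$ and non-decreasing in $y$. Also $\Dr(x,0)=0$, and $\Dr(x,y+z)\le\Dr(x,y)+z$ for $z\ge0$.
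\item $\Dr((1-\lambda)x,y)\le\Dr(x,y)+\lambda y$ for $0\le\lambda\le1$.
\item Let $\Pi$ be a polygonal path from $P$ to $(x,y)$ along which both coordinates are non-decreasing. Let $H$ be the total length of its horizontal segments of red points. Then
\[
\Dr(x,y+KH)\le\Dr(P)+\int_\Pi(dy-\alpha\,dx)_+ .
\]
\item There is a $D_*>0$ such that if $D\ge D_*$, $\Dr(x',y)\le D$ and $\Db(x,y')\le D$, then $x+y\le LD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (c) are immediate.

For (b), Lemma~\ref{lem:weights}(iii) shows that at every point, and for every $\theta\in F$, either $\alpha\ge\theta$ or $\beta\ge1/\theta$. Consider a mixed point. Taking $\theta=1$, we may assume by symmetry that $1\le\alpha<K$. Let $a\ge1$ be maximal with $a+\lfloor a\alpha\rfloor+1\le k$. Then $\theta=(\lfloor a\alpha\rfloor+1)/a$ lies in $F$ and exceeds $\alpha$, so $\alpha\beta\ge a\alpha/(a\alpha+1)$. By maximality, $4a\alpha\ge(a+1)(1+\alpha)\ge K$, and (b) follows.

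Part (d) holds because $u_\tau\le1$ and $\int_0^{(1-\lambda)x}w_\tau\ge(1-\lambda)\int_0^xw_\tau$.

For (e), fix $\tau$. Along $\Pi$, the difference of integrals in the definition of $\Dr$ changes by $u_\tau\,dy-w_\tau\,dx\le(dy-\alpha\,dx)_+$. On a horizontal red segment at height $y'\le y$ it decreases at rate at least $Ku_\tau(y')\ge Ku_\tau(y)$. This pays for $\int_y^{y+KH}u_\tau\le KHu_\tau(y)$.

For (f), we may assume that $\tau=\lfloor x+y\rfloor\ge1$. By Lemma~\ref{lem:weights}(i), either $u_\tau$ vanishes beyond $y$ or $u'_\tau$ vanishes beyond $x$. Part (ii) of that lemma then gives $D\ge\delta(x+y-1)-k-1$. As $L>1/\delta$, we get $x+y\le LD$ once $D$ is large.
\end{proof}

A \emph{red walk} moves straight up at blue points, and moves up and to the right with slope $\alpha$ at all other points. Its mirror image, a \emph{blue walk}, moves straight to the right at red points and has slope $1/\beta$ elsewhere. Walks are polygonal. By (b), $\alpha\ge1/((1+\ep)K)$ at every point that is not blue, so the height of a red walk tends to infinity.

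By (e), the increase in $\Dr$ along a red walk is at most the total length of its vertical segments. In particular, suppose that the walk starts with $\Dr\le D$, where $D\ge D_*$. Then by (f) it reaches a first blue point, at height at most $LD$, and $\Dr\le D$ still holds there.

\begin{lemma}\label{lem:compare}
Let $\Gamma$ be a blue walk from $(x_0,y_0)$ to $(x,y)$, and let $0<\ep x\le g\le x_0$. Follow the red walk from $(x_0-g,y_0)$ to its point $(p,y)$ at height $y$, and let $V$ be the length of its vertical segments. Then there is an $A\ge0$ with
\[
x-x_0=KV+A\qquad\text{and}\qquad x-p\ge g+KV-\ep A .
\]
\end{lemma}

\begin{proof}
Compare the walks at equal heights, for as long as the red walk is to the left of $\Gamma$. Horizontal segments of $\Gamma$ only widen the gap. Elsewhere $\Gamma$ is at a point $Q$ that is not red, and it moves right at rate $\beta(Q)$ per unit of height. Let $P$ be the position of the red walk.

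If $P$ is blue then so is $Q$, and the gap widens at rate $K$. Otherwise the red walk moves right at rate $1/\alpha(P)$, and
\[
1/\alpha(P)\le(1+\ep)\beta(Q).
\]
Indeed, if $Q$ is mixed this follows from (b) and $\alpha(P)\ge\alpha(Q)$. If $Q$ is blue it follows from $\alpha(P)\ge1/((1+\ep)K)$.

So the two asserted relations hold for the corresponding initial parts of the walks. Since $g>\ep(x-x_0)$, the gap stays positive all the way to height $y$.
\end{proof}

\subsection{Specific lemmas}

The constant $L_k$ enters in the next lemma. If the two colors are far apart at a red point, then red gains $K$ times that gap without increasing its deficit. Then blue does the same, and so on. Mixed points can shrink the gap, but only by an $\ep$-fraction of the distance traveled, and that distance also counts in (f).

\begin{lemma}\label{lem:gap}
If $(x,y)$ is red and $0\le p\le x$, then
\[
x-p<40\max\{D_*,\Dr(p,y),\Db(x,y)\}.
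\]
\end{lemma}

\begin{proof}
Suppose not, and let $D$ be the maximum on the right. By (a) and (c) we may replace $y$ by $\max\{y,D\}$, so assume that $y\ge D$.

We construct numbers $D_j,g_j,s_j$ with $D\le D_j\le D_{j+1}$ and $g_j\ge40D_{j+1}$. For even $j$ there will be a red point $(x,y)$ with $x\ge g_j$ and
\begin{equation}\label{eq:stage}
\Db(x,y)\le D_j,\quad \Dr(x-g_j,y)\le D_{j+1},\quad x\ge D_j+s_j,\quad y\ge D_{j+1}+s_{j-1},
\end{equation}
and for odd $j$ the mirror image will hold. To begin, take $D_0=D_1=D$, $g_0=40D$, $s_0=39D$ and $s_{-1}=0$.

Suppose that \eqref{eq:stage} holds; the odd case is symmetric. By (a), the red walk from $(x-g_j,y)$ passes through red points to $(x,y+Kg_j)$. Continue it to its first blue point $(x',y')$. There $\Dr\le D_{j+1}$, and
\[
\ep y'\le\ep LD_{j+1}\le20KD_{j+1}\le Kg_j .
\]
Follow the blue walk from $(x,y)$ until its first coordinate is $x'$, and let $d$ be the length of its horizontal segments. By the mirror image of Lemma~\ref{lem:compare}, there is an $A\ge0$ such that $y'=y+K(g_j+d)+A$ and the blue walk ends at least $K(g_j+d)-\ep A$ below $(x',y')$. Put
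\begin{equation}\label{eq:update}
D_{j+2}=D_j+d,\qquad g_{j+1}=K(g_j+d)-\ep A,\qquad s_{j+1}=s_{j-1}+K(g_j+d)+A .
\end{equation}
Since $x'\ge x+d$, the point $(x',y')$ satisfies the mirror image of \eqref{eq:stage} for $j+1$. As $\ep A\le\ep y'\le20KD_{j+1}$, we have
\begin{equation}\label{eq:large}
g_{j+1}\ge K(20D_{j+1}+d)\ge KD_{j+2}\ge40D_{j+2}.
\end{equation}
The blue walk from $(x',y'-g_{j+1})$ advances by $Kg_{j+1}$ through blue points. So (f) gives $LD_{j+2}\ge Kg_{j+1}\ge20K^2D_{j+1}$, and thus $D_{j+2}\ge D_{j+1}$. This completes the construction.

By (c) we have $\Db(x+D_{j+1}-D_j,y)\le D_{j+1}$. Applying (f) to this point and to $(x',y')$ gives
\begin{equation}\label{eq:total}
s_j+s_{j+1}\le(L-2)D_{j+1}\qquad(j\ge0).
\end{equation}

Now put $h_{-1}=-D$, $h_0=38D$ and $E_{-1}=E_0=0$. With $A$ as in \eqref{eq:update}, let $h_{j+1}=h_{j-1}+g_{j+1}$ and $E_{j+1}=E_{j-1}+A$. Then $h_j,E_j\ge0$ for $j\ge0$. For all $j\ge-1$ we have
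\begin{equation}\label{eq:ledger}
s_j\ge h_j+E_j\qquad\text{and}\qquad h_{j+1}+\ep E_{j+1}\ge K(h_j+D_{j+2}).
\end{equation}
Both inequalities are checked directly for $j\in\{-1,0\}$. By \eqref{eq:update}, the first is preserved when $j$ increases by $2$. In the second, passing from $j-2$ to $j$ adds $K(g_j+D_{j+2}-D_j)$ to both sides.

Let $M=\sup_{j\ge0}h_j/D_{j+1}$. It is finite by \eqref{eq:total} and \eqref{eq:ledger}, and $M\ge K$ because $h_2\ge g_2\ge KD_3$ by \eqref{eq:large}. Put $\mu=\max\{1-K/M,\ep\}$. Using $D_{j+2}\ge h_{j+1}/M$ in \eqref{eq:ledger}, we get
\[
Kh_j\le(1-K/M)h_{j+1}+\ep E_{j+1}\le\mu s_{j+1}.
\]
Hence \eqref{eq:total} gives $(L-2)D_{j+1}\ge(1+K/\mu)h_j$ for all $j\ge0$, and so
\[
L-2\ge M(1+K/\mu).
\]
If $\mu=\ep$, the right side exceeds $K^3/4$, which is impossible for large $K$. Otherwise $M=K+z$ with $z>0$, and
\[
L-2\ge M+\frac{KM^2}{M-K}=K+2K^2+(K+1)z+\frac{K^3}{z}\ge K\bigl(\sqrt K+\sqrt{K+1}\bigr)^2=L_k-2 .
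\]
This contradicts $L<L_k$.
\end{proof}

A weaker bound holds at every point.

\begin{lemma}\label{lem:anygap}
For all $0\le p\le x$ and $y\ge0$,
\[
x-p\le40\Dr(p,y)+21K\max\{D_*,\Db(x,y)\}.
\]
\end{lemma}

\begin{proof}
Let $D=\max\{D_*,\Db(x,y)\}$. We may assume that $x-p\ge20KD$. The blue walk from $(x,y)$ has a first red point $(x',y')$, where $\Db\le D$ and $\ep x'\le\ep LD\le20KD$. Follow the red walk from $(p,y)$ to height $y'$, and let $V$ be the length of its vertical segments. Lemmas~\ref{lem:compare} and~\ref{lem:gap} give
\[
(x-p)+KV-20KD\le40\bigl(D+\Dr(p,y)+V\bigr).
\]
As $K\ge40$, the result follows.
\end{proof}

\subsection{Main result}

It remains to find a gap that violates one of the last two lemmas. Below, the constants in $O(\cdot)$ do not depend on $k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z=KD_*$. Follow the red walk from the origin to the point $P=(x,y)$ with $\max\{x,y\}=Z$. Let $V$ be the length of its vertical segments, so that $\Dr(P)\le V$. Along this walk, $(dx-\beta\,dy)_+$ is at most $dy/K$ at red points and at most $\ep\,dx$ at mixed points. The mirror image of Lemma~\ref{lem:basic}(e) therefore gives
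\[
\Db(P)\le\Db(x+KV,y)\le5Z/K .
\]
By Lemma~\ref{lem:anygap}, $KV\le40V+105Z$. Thus both deficits at $P$ are $O(Z/K)$. This conclusion is symmetric, so we may assume that $P=(Z,y)$ with $y\le Z$.

Let $\Gamma$ be the blue walk from $P$. For $Q\in\Gamma$, let $D(Q)$ be $\Db(P)$ plus the length of the horizontal segments of $\Gamma$ before $Q$. Then $\Db(Q)\le D(Q)$. Say that $Q=(x,y)$ is \emph{$C$-tame} if
\[
y\le Cx,\qquad \Dr(Q)\le Cx/K,\qquad D(Q)\le Cx/K .
\]
The point $P$ is $O(1)$-tame.

\begin{claim}\label{claim:tame}
If $Q_0=(x_0,y_0)\in\Gamma$ is $C$-tame with $C\ge1$, then every $Q=(x,y)\in\Gamma$ with $x_0\le x\le K^{2/3}x_0$ is $O(C)$-tame.
\end{claim}

\begin{proof}
Lemma~\ref{lem:basic}(d) with $\lambda=\ep x/x_0<1$ gives $\Dr(x_0-\ep x,y_0)=O(Cx/K)$. By Lemma~\ref{lem:compare}, the red walk from this point reaches height $y$ to the left of $Q$, and its vertical segments have length at most $x/K$. So $\Dr(Q)=O(Cx/K)$.

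Next apply the mirror image of Lemma~\ref{lem:anygap} to $(x,0)$ and $Q$. Since $\Db(x,0)\le x$ and $D_*\le x/K$, it gives $y=O(Cx)$.

Finally, let $H=D(Q)-D(Q_0)$. Along $\Gamma$, the form $(dy-\alpha\,dx)_+$ is at most $dx/K$ at blue points and at most $\ep\,dy$ at mixed points. Lemma~\ref{lem:basic}(e) gives
\[
\Dr(x,y+KH)\le\Dr(Q_0)+x/K+\ep y=O(Cx/K).
\]
The mirror image of Lemma~\ref{lem:anygap}, applied to $Q$ and $(x,y+KH)$, now gives $KH\le40(D(Q_0)+H)+O(Cx)$. Hence $H=O(Cx/K)$, as required.
\end{proof}

By three applications of Claim~\ref{claim:tame}, every point of $\Gamma$ with first coordinate at most $K^2Z$ is $O(1)$-tame.

Let $Q_1=(x_1,y_1)$ be the first red point of $\Gamma$. Then $Z\le x_1\le L\cdot O(Z/K)=O(KZ)$. Let $Q_2$ be the point of $\Gamma$ with first coordinate $\sqrt K\,x_1$. For large $K$ this is at most $K^2Z$, so every point of $\Gamma$ up to $Q_2$ is $O(1)$-tame.

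The red walk from $(0,y_1)$ passes through red points to $(x_1,y_1+Kx_1)$. Every $Q=(x,y)\in\Gamma$ between $Q_1$ and $Q_2$ has $y=O(\sqrt K\,x_1)$, so $y\le Kx_1$ and
\begin{equation}\label{eq:reset}
\Dr(x_1,y)\le y_1=O(x_1).
\end{equation}
If such a $Q$ is red, then Lemma~\ref{lem:gap} gives $x-x_1<40\max\{D_*,y_1,D(Q)\}=O(x_1)$. So all horizontal segments of $\Gamma$ before $Q_2$ lie at first coordinate $O(x_1)$, and tameness gives $D(Q_2)=O(x_1/K)$. Now Lemma~\ref{lem:anygap} and \eqref{eq:reset}, applied at $Q_2$ with $p=x_1$, give
\[
(\sqrt K-1)x_1\le40y_1+21K\max\{D_*,D(Q_2)\}=O(x_1).
\]
This is a contradiction for large $K$. Sharpness is Example~\ref{ex:upper}.
\end{proof}

\section{Strong upper density of connected subgraphs}\label{sec:connected}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Write $K_{[n]}$ for the colored complete graph on $[n]$, and $C_i^n(v)$ for the component of $v$ in color $i$ in $K_{[n]}$. It suffices to find a finite set $W$ such that, for infinitely many $n$, some $C_i^n(v)$ with $v\in W$ has at least $(n-1)/(r-1)$ vertices. Indeed, the same $v$ and $i$ then occur infinitely often. The sets $C_i^n(v)$ are connected and increase with $n$, so their union has an enumeration with connected initial segments in which each of them is an initial segment.

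The \emph{type} of a vertex is the list of its $r$ monochromatic components in $K_\NN$.

Case 1: There are infinitely many types. By Ramsey's theorem there are vertices $v_0,\dots,v_r$ of distinct types such that, in each color, they lie either all in one component or in pairwise different components. Let $I$ be the set of colors of the first kind. Then $|I|\le r-1$, and $I$ contains the color of $v_0v_1$. For large $n$ and $i\in I$, all the $v_j$ lie in $C_i^n(v_0)$. Any other vertex sends two edges of the same color to $\{v_0,\dots,v_r\}$, and that color must lie in $I$. So the sets $C_i^n(v_0)$ with $i\in I$ cover $[n]$, and we take $W=\{v_0\}$.

Case 2: There are finitely many types. Let $W$ contain one vertex of each type, and let $v^*\in W$ have the same type as $v$. Call $v>\max W$ \emph{late} if $v\notin C_i^v(v^*)$ for some color $i$.

Suppose that only finitely many vertices are late. Then for large $n$ every monochromatic component of $K_{[n]}$ meets $W$, and Theorem~\ref{thm:Gy} finishes the proof.

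Otherwise, take an arbitrarily large late vertex $v$. Starting from $K_{[v]}$, add the remaining edges one at a time, in order of their larger endpoints. The number of colors in which $v$ and $v^*$ are disconnected starts positive, ends at $0$, and changes by at most one at each step. So at some moment they are disconnected in exactly one color $a$. At that moment the graph contains $K_{[n-1]}$ and is contained in $K_{[n]}$, for some $n>v$. No vertex of $[n-1]$ is joined in color $a$ to both $v$ and $v^*$. Hence the $r-1$ sets $C_i^n(v^*)$ with $i\ne a$ cover $[n-1]$, and one of them is as large as required.
\end{proof}

\section{Open problems and concluding remarks}\label{sec:open}

\subsection{Small uniformities}

The formula of Theorem~\ref{thm:main} holds for $k=2$ and for all large $k$, and we expect it to hold in between.

\begin{conjecture}
$\rho_k=1-1/L_k$ for all $k\ge2$. In particular, $\rho_3=(9+\sqrt6)/12$.
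\end{conjecture}

Lemma~\ref{lem:weights} is valid for every $k$, so it would suffice to rule out its conclusion when $\delta>1/L_k$. Section~\ref{sec:main} relies on consecutive members of $F$ having ratio close to $1$, whereas $F=\{1/2,1,2\}$ when $k=3$.

\subsection{More colors}

Lemma~\ref{lem:hex} is specific to two colors. For $r$ colors, Theorem~\ref{thm:ESSS} gives the lower bound $1/r$.

\begin{problem}
Fix $r\ge3$. Does the upper density of a monochromatic tight path that is guaranteed in $r$-colorings of $K_\NN^{(k)}$ tend to $1$ as $k\to\infty$?
\end{problem}

\end{document}
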